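\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\G}{{\mathbf G}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\V}{{\mathbf V}}
\newcommand{\A}{{\mathbf A}}
\newcommand{\D}{{\mathbf D}}
\newcommand{\Sm}{{\mathbf S}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\M}{\mathcal{M}^{+}(\R^n)}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks

\begin{document}

\title[Parabolic limits of quotients]{Parabolic limits and variational inequalities\\ for quotients of positive solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ and $v$ be positive solutions in $\R^n\times(0,T)$ of the heat equation, or of a uniformly parabolic equation in divergence form with measurable coefficients, with initial measures $\nu$ and $\sigma$. We prove that
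\[
\frac{u(x,t)}{v(x,t)}\to\frac{d\nu}{d\sigma}(\xi)\quad\text{as } t\to0,\quad |x-\xi|<a\sqrt t,
\]
for $\sigma$-almost every $\xi$ and all $a>0$. The measure $\sigma$ is arbitrary. Thus Doob's relative Fatou theorem for the heat equation holds in full parabolic regions.

This is deduced from a quantitative statement. For $r>2$, the $r$-variation of $u/v$ over a parabolic region satisfies a weak type $(1,1)$ inequality and $L^p(\sigma)$ inequalities for all $1<p<\infty$, with constants independent of $\sigma$.

A counterexample shows that, unlike in the case of Lebesgue measure, no approach set is admissible for all $\sigma$ unless it lies in a parabolic region near its vertex.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

\noindent
Let $0<T\le+\infty$, and let $u$ be a positive solution of
\begin{equation}\label{eqn}
\partial_t u-\operatorname{div}(\mathcal A(x,t)\nabla u)=0\quad\text{in }\R^n\times(0,T),
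\end{equation}
where the symmetric matrix $\mathcal A$ is measurable, bounded and uniformly elliptic. By theorems of Widder \cite{W} and Aronson \cite{Ar},
\[
u(x,t)=\G\nu(x,t):=\int_{\R^n}G(x,t,y)\,d\nu(y),
\]
where $G$ is the fundamental solution with pole at $(y,0)$, and $\nu$ belongs to the class $\M$ of positive Radon measures. For some $\Lambda\ge1$ and $0<\theta\le1$, the kernel satisfies
\begin{gather}
\Lambda^{-1}e^{-\Lambda|x-y|^2/t}\le t^{n/2}G(x,t,y)\le\Lambda\,e^{-|x-y|^2/(\Lambda t)},\label{gauss}\\
t^{n/2}\,|G(x,t,y)-G(x,t,z)|\le\Lambda\,\big(|y-z|/\sqrt t\,\big)^{\theta},\label{holder}
\end{gather}
for $x,y,z\in\R^n$ and $0<t<T$ (see \cite{N}, \cite{Ar}, \cite{FS}). We use no other properties of $G$.

We are concerned with the behavior of a quotient of two solutions,
\[
\Q\nu=\frac{\G\nu}{\G\sigma},
\]
in the parabolic regions
\[
\Gamma_a(\xi)=\{(x,t)\colon |x-\xi|<a\sqrt t,\ 0<t<T\},\qquad \xi\in\R^n,\ a>0.
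\]

For positive harmonic functions in a ball, Doob \cite{D1} proved that the analogous quotient has non-tangential limits $d\sigma$-a.e. For the heat equation he obtained less: the quotient converges $d\sigma$-a.e.\ along normals and in the minimal fine sense, and for $n=1$ in one-sided parabolic regions (see \cite{D2}, \cite[Ch.~1.XIX]{D3}). Convergence in all of $\Gamma_a(\xi)$ is classical almost everywhere with respect to \emph{Lebesgue} measure (see \cite{KT}, \cite{M}, \cite{Sa}), but this says nothing about the singular part of $\sigma$. As far as we know, it has remained open whether parabolic limits exist $d\sigma$-a.e., even for the heat equation on the line. A relative Fatou theorem may well fail where the absolute one holds; this happens in the polydisc \cite{Go}.

The difficulty is that the parabolic Harnack inequality compares values at different times only. If $\sigma$ is not doubling, then $\G\sigma$ need not be comparable to a constant on a box of size $\sqrt t\times t$ at height $t$. The same obstacle appears if one majorizes $G(x,t,\cdot)$ by a radial kernel centered at $\xi$ in order to apply Besicovitch's theorem.

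We show that the limits do exist, and we bound the oscillations on the way to the limit. For $2<r<\infty$, set
\[
\V\nu(\xi)=\sup\Big(|\Q\nu(z_0)|^r+\sum_{i=1}^N|\Q\nu(z_i)-\Q\nu(z_{i-1})|^r\Big)^{1/r},
\]
where the supremum is over all $N\ge0$ and all $z_i=(x_i,t_i)\in\Gamma_a(\xi)$ such that $t_i\le t_{i-1}/4$. In particular, $\V\nu$ dominates the parabolic maximal function of $\Q\nu$. For a function $f$ we write $\Q f=\Q(f\,d\sigma)$ and $\V f=\V(f\,d\sigma)$.

\begin{theorem}\label{main}
Suppose $G$ satisfies \eqref{gauss} and \eqref{holder}. Let $\nu,\sigma\in\M$, $\sigma\ne0$, be such that $\G\nu$ and $\G\sigma$ are finite in $\R^n\times(0,T)$.

{\rm(i)} For $\sigma$-almost every $\xi\in\R^n$ and every $a>0$,
\begin{equation}\label{limit}
\lim_{\substack{t\to0\\(x,t)\in\Gamma_a(\xi)}}\frac{\G\nu(x,t)}{\G\sigma(x,t)}=\frac{d\nu}{d\sigma}(\xi),
\end{equation}
where $\frac{d\nu}{d\sigma}$ is the density of the absolutely continuous part of $\nu$.

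{\rm(ii)} If $a>0$ and $2<r<\infty$, then
\begin{align}
\sigma(\{\V\nu>\lambda\})&\le\frac C\lambda\,\nu(\R^n),&&\lambda>0,\label{weak}\\
\Vert\V f\Vert_{L^p(\sigma)}&\le C_p\,\Vert f\Vert_{L^p(\sigma)},&&1<p<\infty.\label{strong}
\end{align}
The constants depend only on $n,\Lambda,\theta,a,r$, and on $p$ in \eqref{strong}.
\end{theorem}

\begin{remark}
Statement (ii) is a quantitative Fatou theorem in the sense of Garnett \cite[Ch.~VIII]{Ga}: along any chain $(z_i)$ as above, the quotient changes by more than $\epsilon$ at most $\epsilon^{-r}\,\V\nu(\xi)^r$ times. For Lebesgue measure, variational inequalities for averages go back to Bourgain \cite{Bo}; see \cite{JSW}. We follow their plan of comparing the averages with a martingale through a square function. Littlewood--Paley estimates for non-doubling measures of polynomial growth, with kernels specially adapted to the measure, are due to Tolsa \cite{T}. Here the kernel is prescribed and the measure is arbitrary.
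\end{remark}

\begin{remark}
For a single quasi-symmetric kernel with a weak maximum principle, a weak type $(1,1)$ bound for quotients of potentials was obtained in \cite{QV}. It does not involve a supremum over scales, and we do not use it.
\end{remark}

\begin{remark}
For Lebesgue measure there are admissible approach sets which are not contained in any parabolic region \cite{NS}, \cite{MS}. In Sec.~\ref{counter} we show that statement (i) fails for every approach set that leaves all parabolic regions arbitrarily near its vertex. We also show there that statement (ii) does not follow from smoothness and decay of the kernel alone: the lower bound in \eqref{gauss} cannot be dropped away from the diagonal.
\end{remark}

\section{Kernels and martingales}\label{background}

In this section $\sigma$ is a probability measure, $T=+\infty$, and $a\ge1$. We write $\Vert\cdot\Vert_p$ for the $L^p$ norm, either with respect to $\sigma$ or on the probability space introduced below. Balls $B(\xi,\rho)$ are open. Unless stated otherwise, constants $C$ may depend on the parameters listed in Theorem~\ref{main}. They never depend on $\sigma$.

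The region $\Gamma_a(\xi)$ is covered by the boxes
\[
W_j^a(\xi)=\{(x,t)\colon|x-\xi|<a2^j,\ 4^{j-1}<t\le4^j\},\qquad j\in\Z.
\]
Let $\K_j^a(\xi)$ be the family of functions $k(y)=t^{n/2}G(x,t,y)$ with $(x,t)\in W_j^a(\xi)$. The values of $\Q\mu$ on $W_j^a(\xi)$ are the numbers $\int k\,d\mu\big/\int k\,d\sigma$ with $k\in\K_j^a(\xi)$. Put
\[
b=8\Lambda,\qquad L_a=\Lambda e^{ba^2},\qquad s=2^{-j}|y-\xi|.
\]
Since $\frac12s^2-a^2\le|x-y|^2/t\le8(s^2+a^2)$ on $W_j^a(\xi)$, every $k\in\K_j^a(\xi)$ satisfies
\begin{equation}\label{k-est}
L_a^{-1}e^{-bs^2}\le k(y)\le L_a\,e^{-s^2/b},\qquad|k(y)-k(z)|\le2\Lambda\,(2^{-j}|y-z|)^\theta.
\end{equation}
In particular,
\begin{equation}\label{k-low}
\int k\,d\sigma\ge L_a^{-1}e^{-b}\,\sigma(B(\xi,2^j)).
\end{equation}

For $\xi\in\operatorname{supp}(\sigma)$ and $y\in\R^n$, set
\[
P_j(\xi,y)=\frac{e^{-s^2/(4b)}}{\sigma(B(\xi,2^j))}.
\]
The following single scale estimate is well known (cf.\ \cite{DW}, \cite{Al}).

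\begin{lemma}\label{cover}
For all $y\in\R^n$ and $j\in\Z$, we have $\int P_j(\xi,y)\,d\sigma(\xi)\le C(n,\Lambda)$.
\end{lemma}

\begin{proof}
Partition $\R^n$ into cubes $I$ of diameter $2^{j-1}$. If $\xi\in I$, then $I\subset B(\xi,2^j)$, so $\int_I\sigma(B(\xi,2^j))^{-1}d\sigma(\xi)\le1$. Hence the integral is at most $\sum_I\sup_{\xi\in I}e^{-s^2/(4b)}\le C(n,\Lambda)$.
\end{proof}

For a finite signed measure $\mu$, let
\[
\A_j^a\mu(\xi)=\sup_{W_j^a(\xi)}|\Q\mu|,\qquad\A_j^af=\A_j^a(f\,d\sigma).
\]
Like $\V\mu$, this is a lower semicontinuous function of $\xi$. By Jensen's inequality, $(\A_j^af)^q\le\A_j^a(|f|^q)$ for $q\ge1$. Therefore \eqref{k-est}, \eqref{k-low} and Lemma~\ref{cover} give
\begin{equation}\label{single}
\Vert\A_j^af\Vert_q^q\le C(n,\Lambda)\,e^{2ba^2}\,\Vert f\Vert_q^q,\qquad1\le q<\infty.
\end{equation}

For a numerical sequence $c=(c_j)_{j\in\Z}$, let
\[
|c|_r=\sup_{N\ge0}\ \sup_{j_0>\dots>j_N}\Big(|c_{j_0}|^r+\sum_{i=1}^N|c_{j_i}-c_{j_{i-1}}|^r\Big)^{1/r}.
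\]
A chain $(z_i)$ in the definition of $\V$ has at most one point in each box. Consequently, for every sequence $c$,
\begin{equation}\label{compare}
\V\mu(\xi)\le|c|_r+2\Big(\sum_j\sup_{W_j^a(\xi)}|\Q\mu-c_j|^2\Big)^{1/2}.
\end{equation}

The sequence $c$ will come from a martingale. Let $Y$ be a random point with law $\sigma$, and let $(B_t)$ be an independent standard Brownian motion in $\R^n$. Put $Z_j=Y+B_{4^j}$, and let $\F_j$ be the sigma-algebra generated by $Z_i$, $i\ge j$. For a bounded function $f$ and a bounded random variable $F$, define
\[
E_jf=\E[f(Y)\mid\F_j],\qquad\Delta_jf=E_jf-E_{j+1}f,\qquad\Pi F(y)=\E[F\mid Y=y].
\]
The operators $\Sm_j=\Pi E_j$, of the kind introduced by Rota \cite{R}, are self-adjoint Markov operators on $L^2(\sigma)$. They depend on $\sigma$, but not on $G$.

We need three classical inequalities, due to L\'epingle \cite{L}, Burkholder, and Doob (in dual form); see \cite{Bu} for the last two.

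\begin{theorem}\label{mart}
Let $1<p<\infty$ and $2<r<\infty$. If $M_j$ is $\F_j$-measurable and $\E[M_j\mid\F_{j+1}]=M_{j+1}$ for all $j\in\Z$, then
\[
\big\Vert\,|M|_r\big\Vert_p+\Big\Vert\Big(\sum_j|M_j-M_{j+1}|^2\Big)^{1/2}\Big\Vert_p\le C(p,r)\,\sup_j\Vert M_j\Vert_p.
\]
For any random variables $F_j\ge0$, we have $\Vert\sum_j\E[F_j\mid\F_j]\Vert_p\le p\,\Vert\sum_jF_j\Vert_p$.
\end{theorem}

The next lemma is the reason for using Gaussian noise. Note that only $H(y)$, and not $H(x)$, appears in \eqref{chi}.

\begin{lemma}\label{smooth}
Let $F$ be bounded and $\F_i$-measurable. Then $g=\Pi F$ has a bounded version defined on all of $\R^n$, and there is $H\ge0$ with $\int H\,d\sigma\le\Vert F\Vert_2^2$, such that
\begin{equation}\label{chi}
|g(x)-g(y)|^2\le H(y)\,\big(e^{4^{-i}|x-y|^2}-1\big),\qquad x,y\in\R^n.
\end{equation}
Moreover,
\begin{equation}\label{noise}
\Vert g(Y)-g(Z_l)\Vert_2\le C(n)\,2^{l-i}\,\Vert F\Vert_2,\qquad l<i.
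\end{equation}
\end{lemma}

\begin{proof}
The variable $F$ is a function of $Z_i$ and of Brownian increments independent of $(Y,Z_i)$. Hence $\E[F\mid Y,Z_i]=\phi(Z_i)$ for a bounded Borel function $\phi$. Let $\gamma$ be the density of $B_{4^i}$, and set $g=\phi*\gamma$, $H=\phi^2*\gamma$. Then $g$ is a version of $\Pi F$, and $\int H\,d\sigma=\E\,\phi(Z_i)^2\le\Vert F\Vert_2^2$. Estimate \eqref{chi} follows from the Cauchy--Schwarz inequality and the identity
\[
\int_{\R^n}\frac{(\gamma(x-z)-\gamma(y-z))^2}{\gamma(y-z)}\,dz=e^{4^{-i}|x-y|^2}-1.
\]
To get \eqref{noise}, take $y=Y$ and $x=Z_l$, and use the independence of $Y$ and $B_{4^l}$ together with $\E\exp(4^{-i}|B_{4^l}|^2)=(1-2\cdot4^{l-i})^{-n/2}$.
\end{proof}

\section{Square functions, variational inequalities, and parabolic limits}\label{proofs}

In the setting of Sec.~\ref{background}, we measure the deviation of the quotient from the martingale averages by the sublinear operators
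\[
\D_jf(\xi)=\sup_{W_j^a(\xi)}|\Q f-\Sm_jf(\xi)|.
\]
Theorem~\ref{main} rests on two lemmas, which are proved at the end of this section. The second is needed only for $p>2$.

\begin{lemma}\label{orth}
There is $\epsilon=\epsilon(\Lambda,\theta)>0$ such that, for a bounded random variable $F$,
\[
\Vert\D_j\Pi F\Vert_2\le C\,2^{-\epsilon|i-j|}\,\Vert F\Vert_2
\]
in each of the following cases:

{\rm(a)} $i\ge j$ and $F$ is $\F_i$-measurable;

{\rm(b)} $i\le j$ and $\E[F\mid\F_i]=0$.
\end{lemma}

\begin{lemma}\label{vector}
If $1<q<\infty$ and $h_j\ge0$, then
\[
\Big\Vert\sum_j\A_j^ah_j\Big\Vert_q\le C(n,\Lambda,a,q)\,\Big\Vert\sum_jh_j\Big\Vert_q.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
We start with statement (ii), and make some reductions. We may assume $a\ge1$. If a sequence of quotients converges pointwise, then the variation of the limit is at most the lower limit of the variations. Restricting $\sigma$ to expanding balls and using Fatou's lemma, we may therefore assume that $\sigma$ is finite, and by homogeneity that $\sigma(\R^n)=1$. We may then take $T=+\infty$, by setting $G(x,t,y)=t^{-n/2}e^{-|x-y|^2/t}$ for $t\ge T$; this preserves \eqref{gauss} and \eqref{holder}. The same limiting argument shows that it suffices to prove \eqref{strong} for bounded $f$. Since $G(x,t,\cdot)$ is bounded and continuous, it also suffices to prove \eqref{weak} for finite sums of point masses.

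\smallskip
\emph{The case $p=2$.} For bounded $f$,
\[
f=\Pi\big(f(Y)-E_{-N}f\big)+\sum_{i=-N}^{N-1}\Pi\Delta_if+\Pi E_Nf.
\]
By Lemma~\ref{orth}, the images of the first and last terms under $\D_j$ tend to zero in $L^2(\sigma)$ as $N\to\infty$. Hence
\begin{equation}\label{expand}
\D_jf\le\sum_{m\in\Z}\D_j\Pi\Delta_{j+m}f\qquad d\sigma\text{-a.e.}
\end{equation}
The variable $\Delta_if$ is $\F_i$-measurable and $\E[\Delta_if\mid\F_{i+1}]=0$. So the same lemma gives
\begin{equation}\label{decay}
\Vert\D_j\Pi\Delta_{j+m}f\Vert_2\le C\,2^{-\epsilon|m|}\,\Vert\Delta_{j+m}f\Vert_2,\qquad m\in\Z.
\end{equation}

For later use we let the function depend on $j$. Suppose that either $f_j=f$ for all $j$, or $0\le f_{j+1}\le f_j\le f$ for all $j$. In both cases,
\begin{align*}
\Vert\Delta_{j+m}f_j\Vert_2^2&=\Vert E_{j+m}f_j\Vert_2^2-\Vert E_{j+m+1}f_j\Vert_2^2\\
&\le\Vert E_{j+m}f_j\Vert_2^2-\Vert E_{j+m+1}f_{j+1}\Vert_2^2.
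\end{align*}
The right-hand side telescopes, so that
\begin{equation}\label{tele}
\sum_j\Vert\Delta_{j+m}f_j\Vert_2^2\le\Vert f\Vert_2^2,\qquad m\in\Z.
\end{equation}
From \eqref{expand}--\eqref{tele} and Minkowski's inequality we obtain
\begin{equation}\label{square}
\sum_j\Vert\D_jf_j\Vert_2^2\le C\,\Vert f\Vert_2^2.
\end{equation}
Taking $c_j=\Sm_jf(\xi)$ in \eqref{compare}, we get
\begin{equation}\label{V-bound}
\V f\le\Pi\big(|(E_jf)|_r\big)+2\Big(\sum_j(\D_jf)^2\Big)^{1/2}.
\end{equation}
By Theorem~\ref{mart}, the $L^p$ norm of the first term is at most $C\Vert f\Vert_p$ for every $1<p<\infty$. Thus \eqref{square} yields \eqref{strong} for $p=2$.

\smallskip
\emph{The weak type inequality.} Let $\nu=\sum_{l=1}^Nm_l\delta_{y_l}$, where $m_l>0$. We may assume that $\lambda>\Vert\nu\Vert:=\sum_lm_l$, since otherwise \eqref{weak} is trivial. We spread the point masses over balls one at a time, as in the argument of Nazarov, Treil and Volberg \cite{NTV}.

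Suppose that $g_1,\dots,g_{l-1}\ge0$ have been chosen so that $\int g_i\,d\sigma=m_i$ and $h:=\lambda-\sum_{i<l}g_i\ge0$. Then $\int h\,d\sigma>m_l$, so there is $\rho_l\in[0,\infty)$ with
\[
\int_{|y-y_l|<\rho_l}h\,d\sigma\le m_l\le\int_{|y-y_l|\le\rho_l}h\,d\sigma.
\]
Let $g_l=h$ where $|y-y_l|<\rho_l$, $g_l=\tau h$ where $|y-y_l|=\rho_l$, and $g_l=0$ elsewhere. Here $\tau\in[0,1]$ is chosen so that $\int g_l\,d\sigma=m_l$. The function $g=\sum_lg_l$ satisfies $0\le g\le\lambda$, and $g=\lambda$ on $U=\bigcup_lB(y_l,\rho_l)$. Consequently,
\begin{equation}\label{good}
\sigma(U)\le\Vert\nu\Vert/\lambda,\qquad\Vert g\Vert_1=\Vert\nu\Vert,\qquad\Vert g\Vert_2^2\le\lambda\Vert\nu\Vert.
\end{equation}

At the scale $2^j$ we spread only the masses with $\rho_l\le2^j$. That is, we write $\nu=(g-f_j)\,d\sigma+\mu_j$, where
\[
f_j=\sum_{\rho_l>2^j}g_l,\qquad\mu_j=\sum_{\rho_l\le2^j}(m_l\delta_{y_l}-g_l\,d\sigma)+\sum_{\rho_l>2^j}m_l\delta_{y_l}.
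\]
Clearly $0\le f_{j+1}\le f_j\le g$, and $f_j=0$ for large $j$. Indices with $\rho_l=0$ contribute nothing to $\mu_j$.

Let $\xi\notin U$, $k\in\K_j^a(\xi)$, and $s=2^{-j}|y_l-\xi|$. If $\rho_l\le2^j$ and $|z-y_l|\le\rho_l$, then the geometric mean of the size and smoothness bounds in \eqref{k-est} gives
\[
|k(y_l)-k(z)|\le C\,(2^{-j}\rho_l)^{\theta/2}\,e^{-s^2/(4b)}.
\]
If $\rho_l>2^j$, then $s\ge2^{-j}\rho_l$, and hence $k(y_l)\le C\,(2^j/\rho_l)\,e^{-s^2/(4b)}$. By \eqref{k-low},
\[
\A_j^a\mu_j(\xi)\le C\sum_{\rho_l>0}m_l\,\min\Big(\frac{\rho_l}{2^j},\frac{2^j}{\rho_l}\Big)^{\theta/2}P_j(\xi,y_l).
\]
Summing over $j$ and using Lemma~\ref{cover}, we obtain
\begin{equation}\label{bad}
\int_{\R^n\setminus U}\sum_j\A_j^a\mu_j\,d\sigma\le C\,\Vert\nu\Vert.
\end{equation}

Next, summing the identities $E_if_i-E_{i+1}f_{i+1}=\Delta_if_i+E_{i+1}(f_i-f_{i+1})$ over $i\ge j$, we get $E_jf_j=M_j+X_j$, where
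\[
M_j=\sum_{i\ge j}\Delta_if_i,\qquad X_j=\sum_{i\ge j}E_{i+1}(f_i-f_{i+1}).
\]
The sequence $(M_j)$ is a martingale as in Theorem~\ref{mart}, and $\Vert M_j\Vert_2\le\Vert g\Vert_2$ by \eqref{tele}. The sequence $(X_j)$ is non-negative and increases as $j$ decreases. Hence $|X|_r\le\sup_jX_j$, and $\E\,|X|_r\le\Vert g\Vert_1$.

We now apply \eqref{compare} with $c_j=\Sm_jg(\xi)-\Sm_jf_j(\xi)$. This gives $\V\nu\le\Phi+\Psi$, where
\begin{align*}
\Phi&=\Pi\big(|(E_jg)|_r+|M|_r\big)+2\Big(\sum_j(\D_jg+\D_jf_j)^2\Big)^{1/2},\\
\Psi&=\Pi\big(|X|_r\big)+2\sum_j\A_j^a\mu_j.
\end{align*}
By Theorem~\ref{mart}, \eqref{square} and \eqref{good}, we have $\Vert\Phi\Vert_2^2\le C\lambda\Vert\nu\Vert$. By \eqref{bad}, $\int_{\R^n\setminus U}\Psi\,d\sigma\le C\Vert\nu\Vert$. Therefore
\[
\sigma(\{\V\nu>\lambda\})\le\sigma(U)+\frac4{\lambda^2}\Vert\Phi\Vert_2^2+\frac2\lambda\int_{\R^n\setminus U}\Psi\,d\sigma\le\frac C\lambda\,\Vert\nu\Vert,
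\]
which is \eqref{weak}. Since $\V$ is sublinear, Marcinkiewicz interpolation gives \eqref{strong} for $1<p<2$.

\smallskip
\emph{The case $p>2$.} Consider the sublinear operators
\[
\mathbf U_mf=\Big(\sum_j(\D_j\Pi\Delta_{j+m}f)^2\Big)^{1/2},\qquad m\in\Z.
\]
By Jensen's inequality, $(\D_jh)^2\le2\A_j^a(h^2)+2\Pi E_j(h^2)$. We apply Lemma~\ref{vector} and the last inequality of Theorem~\ref{mart}, both with exponent $p/2$, and then Burkholder's inequality. This shows that, uniformly in $m$,
\[
\Vert\mathbf U_mf\Vert_p\le C\,\Big\Vert\Big(\sum_i(\Pi\Delta_if)^2\Big)^{1/2}\Big\Vert_p\le C\,\Big\Vert\Big(\sum_i(\Delta_if)^2\Big)^{1/2}\Big\Vert_p\le C\,\Vert f\Vert_p
\]
for every $2<p<\infty$. On the other hand, $\Vert\mathbf U_mf\Vert_2\le C2^{-\epsilon|m|}\Vert f\Vert_2$ by \eqref{decay}. Interpolating between the exponents $2$ and $2p$, we find $\epsilon'>0$ such that $\Vert\mathbf U_mf\Vert_p\le C2^{-\epsilon'|m|}\Vert f\Vert_p$. By \eqref{expand}, the square function in \eqref{V-bound} is at most $\sum_m\mathbf U_mf$. The proof of statement (ii) is complete.

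\smallskip
\emph{Statement {\rm(i)}.} We return to general $\sigma$ and $T$. It suffices to treat one integer $a$ at a time. For $\mu\in\M$, let $\mathcal L\mu(\xi)$ be the upper limit of $\Q\mu$ in $\Gamma_a(\xi)$ as $t\to0$. We claim that if $\mu\le C(\nu+\sigma)$ and $\mu(E)=0$ for a Borel set $E$, then $\mathcal L\mu=0$ $d\sigma$-a.e.\ on $E$.

Given $\eta>0$, choose an open set $O\supset E$ with $\mu(O)<\eta$. Since $\G\mu$ is finite, \eqref{gauss} shows that $\int e^{-K|y|^2}d\mu<\infty$ for some $K$. By \eqref{gauss} again, $\G(\chi_{\R^n\setminus O}\,d\mu)(x,t)\to0$ as $(x,t)\to(\xi,0)$, for every $\xi\in O$. In $\Gamma_a(\xi)$ we also have
\[
\G\sigma(x,t)\ge c\,t^{-n/2}\,\sigma(B(\xi,\sqrt t)).
\]
For $\sigma$-a.e.\ $\xi$ the right-hand side has a positive lower limit, because the derivative of Lebesgue measure with respect to $\sigma$ is finite $d\sigma$-a.e. Hence $\mathcal L\mu\le\V(\chi_O\,d\mu)$ $d\sigma$-a.e.\ on $O$. By \eqref{weak}, $\sigma(E\cap\{\mathcal L\mu>\lambda\})\le C\eta/\lambda$ for all $\lambda>0$, and the claim follows.

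Write $d\nu=f\,d\sigma+d\nu_s$, where $\nu_s$ is carried by a $\sigma$-null Borel set $S$. Let $c\ge0$ be rational. The claim with $\mu=(\nu-c\sigma)_+$ and $E=\{f\le c\}\setminus S$ shows that the upper limit of $\Q\nu$ is at most $c$ a.e.\ on $\{f\le c\}$. The claim with $\mu=(c\sigma-\nu)_+$ and $E=\{f\ge c\}$ shows that the lower limit is at least $c$ a.e.\ on $\{f\ge c\}$. These two facts give \eqref{limit}.
\end{proof}

We now prove the two lemmas.

\begin{proof}[Proof of Lemma~\ref{orth}]
Let $g=\Pi F$ and $\delta=2^{-|i-j|}$. By \eqref{single}, $\Vert\D_jg\Vert_2\le C\Vert F\Vert_2$. So we may assume that $\delta$ is smaller than any fixed constant depending on $\Lambda$ and $\theta$.

\smallskip
(a) Take $g$ and $H$ as in Lemma~\ref{smooth}. For $k\in\K_j^a(\xi)$ and $\delta^2\le1/(2b)$, estimates \eqref{k-est} and \eqref{chi} give
\[
k(y)\,|g(y)-g(\xi)|^2\le L_a\,e^{-s^2/b}\,\delta^2s^2e^{\delta^2s^2}H(y)\le C\,\delta^2e^{-s^2/(4b)}H(y).
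\]
By Jensen's inequality and \eqref{k-low},
\[
\sup_{W_j^a(\xi)}|\Q g-g(\xi)|^2\le C\,\delta^2\int P_j(\xi,y)\,H(y)\,d\sigma(y).
\]
By Lemma~\ref{cover}, the integral of this against $d\sigma(\xi)$ is at most $C\delta^2\Vert F\Vert_2^2$. Furthermore, $E_jg$ is the best $\F_j$-measurable approximation to $g(Y)$ in $L^2$, so \eqref{noise} gives
\[
\Vert g-\Sm_jg\Vert_2\le\Vert g(Y)-E_jg\Vert_2\le\Vert g(Y)-g(Z_j)\Vert_2\le C\delta\,\Vert F\Vert_2.
\]
Hence $\Vert\D_jg\Vert_2\le C\delta\Vert F\Vert_2$.

\smallskip
(b) Here we use $\D_jg\le|\Sm_jg|+\A_j^ag$. Let $h$ be bounded, and let $\tilde h$ be the version of $\Sm_jh=\Pi E_jh$ given by Lemma~\ref{smooth}. Since $\Sm_j$ is self-adjoint and $\E[F\mid\F_i]=0$,
\[
\Big|\int h\,\Sm_jg\,d\sigma\Big|=\big|\E\big[F\,\big(\tilde h(Y)-\tilde h(Z_i)\big)\big]\big|\le C\delta\,\Vert F\Vert_2\Vert h\Vert_2
\]
by \eqref{noise}. Thus $\Vert\Sm_jg\Vert_2\le C\delta\Vert F\Vert_2$.

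To estimate $\A_j^ag$, define $R\ge1$ by $e^{4bR^2}=\delta^{-\theta}$. For $k\in\K_j^a(\xi)$ put
\[
\tilde k=k\,\chi_{B(\xi,2^jR)},\qquad\beta(y)=\E\,\big|k(y)-\tilde k(y+B_{4^i})\big|^2.
\]
We claim that, with $\kappa=\theta/(32b^2)$,
\begin{equation}\label{beta}
\frac{\beta(y)}{k(y)}\le C\,\delta^\kappa\,e^{-s^2/(2b)},\qquad y\in\R^n.
\end{equation}

By translation and scaling we may take $\xi=0$ and $j=0$, so that $s=|y|$. Write $Z=y+\delta B_1$, and note that $e^{-R^2/(8b)}=\delta^\kappa$.

Suppose first that $|y|\le2R$. The difference $k(y)-\tilde k(Z)$ equals $k(y)-k(Z)$ if $|Z|<R$, and $k(y)$ otherwise. By \eqref{k-est},
\[
\frac{\beta(y)}{k(y)}\le C\,\delta^{2\theta}e^{b|y|^2}+k(y)\,\PP(|Z|\ge R).
\]
The first term is at most $C\delta^{2\theta}e^{6bR^2}e^{-b|y|^2/2}=C\delta^{\theta/2}e^{-b|y|^2/2}$. In the second term, if $|y|<R/2$, then $\PP(|Z|\ge R)\le C\delta^2$. If $|y|\ge R/2$, then $k(y)\le C\delta^\kappa e^{-|y|^2/(2b)}$. So \eqref{beta} holds in this case.

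Suppose next that $|y|>2R$. Then $\beta(y)\le k(y)^2+L_a^2\,\PP(|Z|<R)$, and
\[
\PP(|Z|<R)\le\PP\big(|B_1|>|y|/(2\delta)\big)\le C\,e^{-|y|^2/(16\delta^2)}.
\]
Let $\delta$ be so small that $(16\delta^2)^{-1}\ge b+b^{-1}$. The upper and lower bounds in \eqref{k-est} then give $\beta(y)/k(y)\le Ce^{-|y|^2/b}\le C\delta^\kappa e^{-|y|^2/(2b)}$. This proves \eqref{beta}.

Since $\E[F\mid\F_i]=0$, we have
\[
\int kg\,d\sigma=\E[k(Y)F]=\E\big[\big(k(Y)-\tilde k(Z_i)\big)F\big].
\]
Let $H=\Pi(F^2)$. We apply the Cauchy--Schwarz inequality twice, first conditionally on $Y$, and obtain
\[
\Big|\int kg\,d\sigma\Big|^2\le\Big(\int\sqrt{\beta H}\,d\sigma\Big)^2\le\int k\,d\sigma\int\frac\beta k\,H\,d\sigma.
\]
Dividing by $(\int k\,d\sigma)^2$, and using \eqref{k-low} and \eqref{beta}, we get
\[
\big(\A_j^ag(\xi)\big)^2\le C\,\delta^\kappa\int P_j(\xi,y)\,H(y)\,d\sigma(y).
\]
By Lemma~\ref{cover}, $\Vert\A_j^ag\Vert_2^2\le C\delta^\kappa\Vert F\Vert_2^2$. The lemma follows with $\epsilon=\kappa/2$.
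\end{proof}

\begin{proof}[Proof of Lemma~\ref{vector}]
We estimate all apertures $a\ge1$ simultaneously. In this proof, $C$ depends only on $n$, $\Lambda$ and $q$. Fix an integer $d$ such that $\eta:=2^{-d}\le1/(8bq)$. By splitting $\Z$ into residue classes modulo $d$, and by monotone convergence, we may assume that $j$ runs over a finite set whose elements differ by at least $d$. Let $h=\sum_jh_j$, normalized so that $\Vert h\Vert_q=1$, and put
\[
F_a=\sum_j\A_j^ah_j,\qquad F_{a,j}=\sum_{i>j}\A_i^ah_i,\qquad K=\sup_{a\ge1}e^{-4ba^2}\Vert F_a\Vert_q.
\]
By \eqref{single}, $K<\infty$. It suffices to show that $K\le C$.

The elementary inequality $(\sum_j\alpha_j)^q\le q\sum_j\alpha_j(\sum_{i\ge j}\alpha_i)^{q-1}$, for $\alpha_j\ge0$, gives
\begin{equation}\label{parts}
F_a^q\le C\sum_j(\A_j^ah_j)^q+C\sum_j(\A_j^ah_j)\,F_{a,j}^{q-1}.
\end{equation}
By \eqref{single}, the integral of the first sum is at most $Ce^{2ba^2}\sum_j\Vert h_j\Vert_q^q\le Ce^{2ba^2}$.

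For the second sum, \eqref{k-est} and \eqref{k-low} yield
\[
\int(\A_j^ah_j)\,F_{a,j}^{q-1}d\sigma\le Ce^{2ba^2}\iint h_j(y)\,e^{-3s^2/(4b)}P_j(\xi,y)\,F_{a,j}(\xi)^{q-1}\,d\sigma(\xi)\,d\sigma(y).
\]
Suppose that $m-1\le s<m$ for an integer $m\ge1$. Then $e^{-3s^2/(4b)}\le Ce^{-m^2/(4b)}$. Also $W_i^a(\xi)\subset W_i^{a+\eta m}(y)$ for all $i\ge j+d$, and so $F_{a,j}(\xi)\le F_{a+\eta m}(y)$. We integrate in $\xi$ by Lemma~\ref{cover}, sum over $j$, and apply H\"older's inequality in $y$. With \eqref{parts}, this gives
\[
\Vert F_a\Vert_q^q\le Ce^{2ba^2}\Big(1+\sum_{m\ge1}e^{-m^2/(4b)}\,\Vert F_{a+\eta m}\Vert_q^{q-1}\Big).
\]
Since $(q-1)(a+\eta m)^2\le(q-\frac12)a^2+2q^2\eta^2m^2$, the choice of $\eta$ implies
\[
\Vert F_{a+\eta m}\Vert_q^{q-1}\le K^{q-1}\,e^{(4q-2)ba^2}\,e^{m^2/(8b)}.
\]
Hence $\Vert F_a\Vert_q^q\le Ce^{4qba^2}(1+K^{q-1})$ for all $a\ge1$. That is, $K^q\le C(1+K^{q-1})$, and therefore $K\le C$.
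\end{proof}

\section{Counterexamples for wider regions and degenerate kernels}\label{counter}

Let $\Omega\subset\R^n\times(0,T)$ be a set having $(0,0)$ as a limit point. By Theorem~\ref{main}, quotients converge $d\sigma$-a.e.\ along the translates $(\xi,0)+\Omega$ provided that
\begin{equation}\label{region}
\limsup_{\Omega\ni(x,t)\to(0,0)}\frac{|x|}{\sqrt t}<+\infty.
\end{equation}
This condition is also necessary, even for bounded quotients.

\begin{theorem}\label{sharp}
Suppose that $G$ satisfies \eqref{gauss} and that \eqref{region} fails. Then there are a compactly supported probability measure $\sigma$ and a Borel set $E$ such that, for $\sigma$-almost every $\xi$,
\[
\liminf_{\Omega\ni(x,t)\to(0,0)}\Q\chi_E(\xi+x,t)=0,\qquad\limsup_{\Omega\ni(x,t)\to(0,0)}\Q\chi_E(\xi+x,t)=1.
\]
\end{theorem}

\begin{proof}
Choose $(x_k,t_k)\in\Omega$, $k\ge1$, inductively so that
\[
|x_k|\ge(k+1)\sqrt{t_k},\qquad|x_{k+1}|\le\tfrac12\sqrt{t_k}.
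\]
Then $(x_k,t_k)\to(0,0)$ and $\sum_{i>k}|x_i|\le\sqrt{t_k}$. For a finite set $I$ of positive integers, let $x_I=\sum_{i\in I}x_i$. If the least element of the symmetric difference of $I$ and $J$ is $i$, then
\begin{equation}\label{sep}
|x_I-x_J|\ge|x_i|-\sqrt{t_i}\ge i\sqrt{t_i}\ge k\sqrt{t_k}\qquad\text{for all }k\ge i.
\end{equation}
In particular, the points $x_I$ are distinct.

Form a random set $I$ by including each $k$ independently with probability $2^{-k}$. This set is finite almost surely. Let $\sigma$ be the law of $x_I$, and let $E$ consist of the points $x_I$ with $I\ne\emptyset$ and $\max I$ even.

Fix an atom $\xi=x_I$, and let $k$ exceed all elements of $I$. Then $\xi+x_k=x_{I\cup\{k\}}$ is an atom of mass $p_k\ge2^{-k}\sigma(\{\xi\})$. It contributes at least $\Lambda^{-1}p_k$ to $t_k^{n/2}\G\sigma(\xi+x_k,t_k)$. The other atoms $x_J$ with $J\cap[1,k]=I\cup\{k\}$ have total mass at most $2^{1-k}p_k$. By \eqref{sep}, all remaining atoms lie at distance at least $k\sqrt{t_k}$ from $\xi+x_k$. Hence the atoms other than $\xi+x_k$ contribute at most
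\[
\Lambda\,2^{1-k}p_k+\Lambda\,e^{-k^2/\Lambda}=o(p_k),\qquad k\to\infty.
\]
It follows that $\Q\chi_E(\xi+x_k,t_k)-\chi_E(\xi+x_k)\to0$. Since $\xi+x_k\in E$ exactly when $k$ is even, the theorem is proved.
\end{proof}

Finally, we show that statement (ii) of Theorem~\ref{main} fails if the lower bound in \eqref{gauss} is assumed only for $|x-y|\le\sqrt t$. It fails even when the chains are restricted to the normal $x=\xi$.

Let $\psi\colon[0,\infty)\to[0,1]$ be a Lipschitz function such that $\psi=1$ on $[0,1]$, $\psi(2^j)=1$ for even $j\ge0$, and $\psi(2^j)=0$ for odd $j\ge1$. Put
\[
\phi(s)=e^{-s^2}\psi(s),\qquad G(x,t,y)=t^{-n/2}\phi\big(|x-y|/\sqrt t\,\big).
\]
This kernel satisfies \eqref{holder} and the upper bound in \eqref{gauss}. Let $\sigma=\delta_0+M\delta_{y_0}$ with $|y_0|=1$, and let $f=\chi_{\{0\}}$. Then $\Vert f\Vert_{L^p(\sigma)}=1$ for all $p$, and
\[
\Q f(0,4^{-j})=\frac1{1+M\phi(2^j)}.
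\]
This equals $1$ for odd $j$, and tends to $0$ as $M\to\infty$ for each even $j$. Hence the variation along the normal at $0$ tends to infinity with $M$. Since $\sigma(\{0\})=1$, neither \eqref{weak} nor \eqref{strong} holds with a constant independent of $\sigma$.

\end{document}
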